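# Sharp cutoff threshold for spurious critical depletion in slit-pores

Claude

*Autonomous unpublished manuscript*

## Abstract

Wilding and Schoen traced the "critical depletion" seen in simulations of confined fluids to the correction for the truncated tail of the pair potential. At one pore width, they found that a larger cutoff removed it. In this note we determine how large the cutoff must be at every width, for the critical three-dimensional lattice gas with the same correction. Up to constant factors, the threshold for a slit of width $D$ is $D\,g(D)^{1/4}$, where $g$ is the bulk critical pair correlation function. With the accepted exponents this is $D^{0.74}$. Above the threshold the density exceeds its bulk value throughout the pore. For large cutoffs below it, the pore middle is depleted and the adsorption is negative, although the walls are attractive. No fixed cutoff, however large, therefore removes the artifact.

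## I. INTRODUCTION

Experiments on SF$_6$ in porous media found that the adsorption falls sharply as the critical point is approached [1]. Grand canonical simulations of a Lennard-Jones fluid between attractive walls appeared to support this [2]. Wilding and Schoen [3] then showed that the simulated depletion came from the uniform density approximation used for the tail of the potential. In a pore 15 diameters wide, it was present with a cutoff of 3.5 diameters and absent beyond about 5. They argued that the error acts as a small bulk field, and proposed a very large cutoff as one remedy.

The competition between a bulk field and adsorbing walls had been analysed by Maciołek, Ciach and Evans [4], and its scaling theory goes back to Fisher and Nakanishi [5]. Maciołek, Evans and Wilding [6] later found no critical depletion in density functional calculations or in further simulations. Corrections that follow the density profile are also available [7]. These studies are numerical or rest on mean field or scaling arguments. We know of none that determines the cutoff needed at a given pore width.

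In this note we prove matching upper and lower bounds for that cutoff. We first derive a depletion criterion for any attractive lattice gas, at any temperature, using an inequality of Ding, Song and Sun [8]. We then evaluate it at the critical point of the nearest-neighbour lattice gas, using the recent hyperscaling estimates of Li, Mei and Xia [9] and the bubble bound of Huang on which they rest. The existence of critical exponents is not assumed. The results are theorems about lattice gases, and we do not prove them for the continuum Lennard-Jones fluid.

## II. MODEL DETAILS AND RESULTS

### A. The model and the threshold

Each site of a simple cubic lattice has occupation $n_x=0$ or $1$. The lattice spacing is the particle diameter and is our unit of length. As in Ref. [3], we compare two geometries:

1. A periodic box, which serves as the reservoir.
2. A slit with layers $z=1,\dots,D$, period $L$ along the walls and volume $V=L^2D$. The distance of a site from the nearer wall is $d=\min(z,D+1-z)$.

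The energy of $N$ particles in the slit is

$$U=-\sum_{\{x,y\}}\phi(x-y)n_xn_y-\sum_xW_xn_x-a_D\frac{N^2}{V},\qquad a_D=\frac{\pi\epsilon}{s^3}\tan^{-1}\frac Ds. \tag{2.1}$$

Here $\phi\ge0$ is the explicitly treated attraction and $-W_x$ is the wall potential. The last term is the correction of Ref. [3] for a cylindrical cutoff $s$, evaluated at the instantaneous density $N/V$. In the periodic box $W=0$, and $a_D$ is replaced by its limit $a=\pi^2\epsilon/2s^3$.

By particle-hole symmetry, the periodic box has the critical mean density $1/2$ at $\mu=-a-\frac12\sum_y\phi(y)$. We use this $\mu$ in the slit. With $\sigma_x=2n_x-1$, and a bar denoting an average over the slit, the grand canonical weight is proportional to

$$\exp\Big[\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y+\sum_xw_x\sigma_x+\tfrac12\kappa V(\bar\sigma-\theta)^2\Big], \tag{2.2}$$

where $J_{xy}=\beta\phi(x-y)/4$ and

$$w_x=\frac\beta2\Big[W_x-\frac12\sum_{y\notin\text{slit}}\phi(x-y)\Big],\qquad \kappa=\frac{\beta a_D}2,\qquad \theta=\frac{a-a_D}{a_D}=\frac{\tan^{-1}(s/D)}{\tan^{-1}(D/s)}. \tag{2.3}$$

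We consider adsorbing walls, $w_x\ge0$. Let $\psi_x=2\rho_x-1$ be the mean spin under (2.2), so that depletion means $\psi_x<0$. Let $u_x$ be the mean spin when the correction is omitted in both geometries. Griffiths' inequality gives $u_x\ge0$, so any depletion is caused by the correction.

For the main result, $\phi=\epsilon$ for nearest neighbours and zero otherwise, and $T$ is the critical temperature of this lattice gas. For some $A\ge1$ the walls satisfy

$$0\le w_x\le A\,d^{-3},\qquad w_x\ge1/A\ \text{ when } d=1. \tag{2.4}$$

This covers contact, 9-3 and 10-4 walls of any fixed strength with $W>\epsilon/2$ in the first layer, including the wall of Ref. [3]. Let $G(x)=\langle\sigma_0\sigma_x\rangle$ be the critical correlation function of the uncorrected infinite system, and let $g(R)$ be its value at distance $R$ along an axis. Define

$$s_0=D\,g(D)^{1/4}. \tag{2.5}$$

**Theorem.** *There are constants $K<\infty$ and $c>0$, depending only on $A$, such that the following hold for all $D\ge3$ and $L\ge KD$.*

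*(a) If $s\ge Ks_0$, then at every site*

$$c\sqrt{g(D)}\le u_x/2\le\psi_x\le u_x.$$

*(b) If $K\le s\le s_0/K$, then at every site with $d\ge D/4$*

$$\psi_x\le-c\,(s_0/s)^{1/3}\sqrt{g(D)}.$$

*The same bound holds for $\bar\psi$, so the adsorption is negative.*

Equation (2.15) below places $s_0$ between constant multiples of $D^{5/8}$ and $D^{3/4}$. If $g(R)\sim R^{-1-\eta}$ with $\eta\simeq0.036$ [10], then $s_0\sim D^{(3-\eta)/4}\simeq D^{0.74}$.

### B. Competing fields

We use the Griffiths and FKG inequalities [11] and the GHS inequality [12]. For a finite Ising ferromagnet, let $m_x[b]$ be the mean spin in a site-dependent field $b$. It increases with $b$. For $b\ge0$ it increases with the couplings, and it is concave along nonnegative directions of the field.

Ding, Song and Sun [8, Theorem 1.1 and Corollary 1.3] proved that for any real field $f$ and any $b\ge0$,

$$m_x[f+b]-m_x[f-b]\le2m_x[b],\qquad \langle\sigma_x;\sigma_y\rangle_f\le\langle\sigma_x\sigma_y\rangle_0. \tag{2.6}$$

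The semicolon denotes a covariance. Pinned spins are included as limits of large fields. For $w,b\ge0$ it follows that

$$m_x[w]-2m_x[b]\le m_x[w-b]\le2m_x[w]-m_x[b], \tag{2.7}$$

$$0\le m_x[w+b]+m_x[w-b]\le2m_x[w], \tag{2.8}$$

$$m_x[w+b]\le m_x[w]+m_x[b]. \tag{2.9}$$

To obtain (2.7), apply (2.6) to the pair of fields $w,\ w-b$ and to the pair $w-b,\ -b$. For (2.8), use the pair $b+w,\ b-w$ and spin reversal. Equation (2.9) follows from GHS.

### C. A criterion for any attractive lattice gas

In this subsection $\phi\ge0$, $w\ge0$ and $T$ are arbitrary. Let $Z[b]$ and $m_x[b]$ refer to the slit without the last term of (2.2). Thus $u_x=m_x[w]$. For a uniform field $h$, define

$$v_x(h)=m_x[h],\qquad p(h)=V^{-1}\ln Z[w+h],\qquad \Delta(h)=p(h)-p(-h).$$

The function $\Delta$ measures the preference of the walls for the dense fluid. By (2.8), $0\le\Delta(t)\le2\bar u\,t$ for $t\ge0$.

Since $[\theta+\bar v(h)]/h$ decreases strictly from infinity to zero, there is a unique $h_1>0$ with

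$$h_1=\kappa\,[\theta+\bar v(h_1)]. \tag{2.10}$$

This is the size of the bulk field generated by the correction, including its feedback through the pore density.

**Proposition.**

*(i) In all cases, $\psi_x\ge u_x-2v_x(h_1)$.*

*(ii) If $\theta\ge\bar u$, then $\psi_x\le u_x$.*

*(iii) If $V\kappa\theta^2\ge64$, and $\Delta(t)\le\theta t/2$ for all $t\ge h_1/32$, then $\psi_x\le2u_x-v_x(h_1)/128$.*

*Proof of (i).* Write $Y=\sum_x\sigma_x$. The last term of (2.2) consists of a ferromagnetic interaction $\kappa Y^2/2V$ and a uniform field $-\kappa\theta$. Apply (2.7) with this interaction included. By Griffiths' inequality, it then suffices to show that the mean spin with this interaction, in the uniform field $+\kappa\theta$, is at most $v_x(h_1)$.

For $0\le k\le\kappa$, take the interaction $kY^2/2V$ and the field $h_1-k\bar v(h_1)$. This path ends at the required system, and the field stays positive. The GHS inequality gives

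$$\frac{d\langle\sigma_x\rangle}{dk}=\frac{\langle\sigma_x;Y^2\rangle}{2V}-\bar v(h_1)\langle\sigma_x;Y\rangle\le\big[\langle\bar\sigma\rangle-\bar v(h_1)\big]\langle\sigma_x;Y\rangle .$$

The bracket vanishes at $k=0$. Averaging over $x$ and applying Gronwall's inequality shows that it remains nonpositive. Hence $\langle\sigma_x\rangle$ never exceeds its initial value $v_x(h_1)$.

*Proof of (ii).* A Gaussian integration gives the exact representation

$$\psi_x=\int m_x[w+h]\,\nu(dh),\qquad \nu(dh)\propto e^{V\Phi(h)}dh,\qquad \Phi(h)=p(h)-\theta h-\frac{h^2}{2\kappa}, \tag{2.11}$$

where $\nu$ is a probability measure. For $t>0$ we have $\Phi(-t)-\Phi(t)=2\theta t-\Delta(t)$. If $\theta\ge\bar u$, the field $-t$ is therefore at least as probable as $t$. The conditional mean spin given $|h|=t$ is then at most $\frac12(m_x[w+t]+m_x[w-t])$, which is at most $u_x$ by (2.8).

*Proof of (iii).* Put $t_0=h_1/32$ and $q(t)=p(t)-t^2/2\kappa$. For $0\le t\le h_1/4$, concavity of $\bar v$ and (2.10) give

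$$q'(t)\ge\bar v(t)-t/\kappa\ge-\theta t/h_1\ge-\theta/4.$$

For $|h|\le t_0$ and $h_1/8\le t\le h_1/4$, it follows that

$$\Phi(-t)-\Phi(h)\ge q(t)+\theta t/2-q(|h|)-\theta t_0\ge\theta(t/4-t_0)\ge0.$$

The interval of $t$ is twice as long as the interval of $h$. Therefore $\nu(|h|<t_0)\le1/3$.

Given $|h|=t\ge t_0$, the probability of the negative sign exceeds that of the positive sign by

$$\tanh\big(V[\theta t-\Delta(t)/2]\big)\ge\tanh(3/2)>0.9,$$

because $h_1\ge\kappa\theta$. By (2.7) and (2.9), $m_x[w+h]\le2u_x+\operatorname{sgn}(h)\,v_x(|h|)$. Integrating this bound gives

$$\psi_x\le2u_x-\big(\tfrac23\times0.9-\tfrac13\big)v_x(t_0)\le2u_x-\tfrac14v_x(t_0).$$

Finally, $v_x(t_0)\ge v_x(h_1)/32$ by concavity. ∎

### D. Estimates at the critical point

We now return to the setting of the Theorem. The positive constants $c,C$ depend at most on $A$ and may change from line to line. The symbol $\asymp$ means equality up to such constants.

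Let $|x|$ be the maximum norm, and put $B_R=\{|x|\le R\}$ and $S_R=\{|x|=R\}$. Let $P$ be the infinite-volume critical state and $M(h)$ the critical isotherm. Let $P_R^+$ be the state on $B_R$ with plus boundary conditions, and $\alpha(R)$ its central mean spin. Set

$$H(R)=R^{-3}g(R)^{-1/2}.$$

We take three results from the recent literature, valid for all integers $R\ge1$:

$$\sum_{x\in B_R}G(x)^2\le CR^3g(R)^2, \tag{2.12}$$

$$\alpha(R)\asymp M(H(R))\asymp\sqrt{g(R)}, \tag{2.13}$$

$$P^+_{4R}(E)\le C\,P(E)\quad\text{for every spin event $E$ in }B_R. \tag{2.14}$$

The first is Huang's bubble bound, quoted as (UB) in Ref. [9]. Given that bound, the other two follow from Propositions 1.3 and 3.1 of Ref. [9].

The Messager–Miracle-Solé inequalities [13] show that $g$ is nonincreasing and that $G(x)\ge g(\|x\|_1)$. With (2.12), they imply $r^3g(r)^2\le CR^3g(R)^2$ for $r\le R$. With the Cauchy–Schwarz inequality, they also give $\chi_R:=\sum_{B_R}G\asymp R^3g(R)$. The sliding-scale infrared bound [14] states that $\chi_R/R^2\le C\chi_r/r^2$. Consequently

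$$c\,(r/R)^{3/2}\le\frac{g(R)}{g(r)}\le C\,r/R\qquad(1\le r\le R). \tag{2.15}$$

In particular, $\sum_{d\le R}\sqrt{g(d)}\le CR\sqrt{g(R)}$. Applying (2.13) at the radius $Rt^{-1/3}$, rounded up for $t\ge1$ and down for $t\le1$, gives

$$\begin{aligned}M(tH(R))&\ge c\,t^{1/6}\sqrt{g(R)}&&(1\le t\le R^3),\\ M(tH(R))&\le C\,t^{1/6}\sqrt{g(R)}&&(0<t\le1).\end{aligned} \tag{2.16}$$

We next transfer these bounds to the slit. In a field $h\ge0$, the central mean spins of $B_R$ with free and with plus boundaries bracket $M(h)$. By (2.9), they differ by at most $\alpha(R)$. Put $L'=\lfloor L/2\rfloor-1$. Griffiths' inequality, applied to cubes centred at $x$, then yields

$$M(h)-\alpha(d-1)\le v_x(h)\le M(h)+\alpha(L'). \tag{2.17}$$

If $L/D$ exceeds a sufficiently large constant, the wall response satisfies

$$c\sqrt{g(D)}\le u_x\le C\sqrt{g(d)},\qquad \bar u\le C\sqrt{g(D)}. \tag{2.18}$$

For the upper bounds, pin all spins outside the cube of radius $R=\lfloor(d-1)/2\rfloor$ about $x$ to plus. Inside it, $w\le8Ad^{-3}\le8AH(d)$. Hence $u_x\le\alpha(R)+8A\,M(H(d))\le C\sqrt{g(d)}$. Summing over layers gives the bound on $\bar u$.

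For the lower bound we use an argument of Tasaki [15]. Pin the planes $z=0,\ D+1,\ 2D+2$ of the infinite lattice to plus. This increases the correlation between $x$ and its translate by $D+1$ layers, and makes the two spins independent. The mean spin in an infinite slit with plus walls is therefore at least $\sqrt{g(D+1)}$. By (2.9), restricting to a free prism of lateral radius $L'$ loses at most $\alpha(L')\le C\sqrt{g(D)D/L}$. This prism is a subgraph of our slit. By concavity, weakening the wall field to $1/A$ loses only a constant factor.

### E. The preference of the walls

Part (iii) of the Proposition requires a better bound on $\Delta$ than $2\bar ut$ when the pore is very wide.

**Lemma.** *For every integer $R\ge1$ and every $t\ge0$,*

$$\Delta(t)\le\frac CD\,R\sqrt{g(R)}\,\big[t+H(R)\big]. \tag{2.19}$$

Steps 2 and 3 below use the method of Li, Mei and Xia [9], in which the bias on a separating surface is cancelled and couplings are changed at fixed mean spins. They credit Chang, Liu, Ma and Xu with a related compensating field. We give the details because we need the constant in (2.14) to be less than 2, at a larger ratio of radii.

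*Proof.* Let $B_r^+$ and $S_R^\pm$ denote the events that all spins in the given set have the indicated sign. Define

$$Q(r,R)=\frac{P(B_r^+\cap S_R^+)}{P(B_r^+)P(S_R^+)}.$$

Steps 1–3 find a fixed $k$ such that $Q(r,kr)\le3/2$ for all sufficiently large $r$.

*Step 1: a surface with small bias.* Take an integer $n\ge20$, and put $k=5n^n$ and $\ell_j=5rn^j$ for $0\le j\le n$. In Steps 1–3 the constants are independent of $n$. Let

$$F_j=P(B_r^+\mid\sigma_y,\ |y|\ge\ell_j)/P(B_r^+).$$

These variables have mean one, and they are bounded by $C$ by (2.14) and FKG. They form a reverse martingale, so their increments are orthogonal. Hence $\|F_j-F_{j+1}\|_2\le C/\sqrt n$ for some $j<n$. Fix this $j$ and set $\ell=8\ell_j$.

Take $x\in S_\ell$. By symmetry we may suppose that $x_1=\ell$ and $x_2,x_3\ge0$. Let $\Pi$ consist of the sites

$$x-i_1e_1-i_2(e_1+e_2)-i_3(e_1+e_3),\qquad 0\le i_1,i_2,i_3\le\ell_j.$$

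Every site of $\Pi$ can be carried to $x$ by steps $e_1$, $e_1+e_2$ and $e_1+e_3$. Each step is a reflection in a lattice symmetry plane that has $B_r$ and the starting site on the same side. Such a reflection cannot increase the correlation of that site with any product of spins in $B_r$ [13]. The indicator of $B_r^+$ is a positive combination of these products.

Let $\sigma_\Pi$ be the average spin over $\Pi$. We conclude that

$$\langle\sigma_x\mid B_r^+\rangle\le\langle F_j\sigma_\Pi\rangle\le\|F_j-F_{j+1}\|_2\,\|\sigma_\Pi\|_2+\alpha(\ell_{j+1}-\ell-1).$$

The last term bounds $\langle F_{j+1}\sigma_\Pi\rangle$, by conditioning on the spins with $|y|\ge\ell_{j+1}$. Since $\|\sigma_\Pi\|_2^2\le\chi_\ell/|\Pi|\le Cg(\ell)$, the right side is at most $C\sqrt{g(\ell)/n}$.

By (2.9), pinning $S_{kr}$ to plus as well adds at most $\alpha(kr-\ell-1)$. With both sets pinned, the mean spin on $S_\ell$ is therefore at most $C_0\sqrt{g(\ell)/n}$ for a constant $C_0$.

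*Step 2: cancelling the bias.* Work in a large free cube containing $B_{kr}$. For large $r$, (2.16) supplies a constant $C_1$ with $M(C_1H(\ell))\ge\alpha(\ell/2)+\sqrt{g(\ell)}$. Put $\lambda=2C_0/\sqrt n$, and take $n$ large enough that $\lambda\le1$. Let the field $b$ equal $\lambda C_1H(\ell)$ on the shell $\ell/2\le|x|\le3\ell/2$, and vanish elsewhere.

Without pinning, $m_x[b]\le C\sqrt{g(\ell)}$ everywhere. Comparison with a free cube of radius $\ell/2$, followed by concavity, gives $m_x[b]\ge\lambda\sqrt{g(\ell)}$ on $S_\ell$.

Now pin $B_r$ and $S_{kr}$ to plus. Let $m_x^0$ be the means in zero field and $m_x^*$ the means in the field $-b$. By (2.7),

$$m_x^*\le0\ \text{ on }S_\ell,\qquad \sum_xb_x(m_x^0-m_x^*)\le2\sum_xb_x\,m_x[b]\le C\lambda. \tag{2.20}$$

*Step 3: cutting bonds at fixed means.* Let $\Omega=\{x:|x|<\ell,\ m_x^*>0\}$. It contains $B_r$, and $m_x^*m_y^*\le0$ on every bond leaving it. Multiply the couplings of these bonds by $\tau\in[0,1]$.

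Let $Z_{++}$, $Z_{+0}$, $Z_{0+}$ and $Z_{00}$ be the partition functions with both sets pinned, only $B_r$ pinned, only $S_{kr}$ pinned and neither pinned. Define

$$\Psi(\tau)=\min_f\Big[\ln Z_{++}(\tau,f)-\sum_xf_xm_x^*\Big],$$

where $f$ ranges over real fields on the unpinned sites. Since $|m_x^*|<1$ on those sites, the minimiser exists, is unique and produces the means $m^*$.

On each modified bond, (2.6) and $m_x^*m_y^*\le0$ bound $\langle\sigma_x\sigma_y\rangle$ by its unpinned zero-field value. Thus $\Psi'\le(\ln Z_{00})'$. By Griffiths' inequality, both $(\ln Z_{+0})'$ and $(\ln Z_{0+})'$ are at least $(\ln Z_{00})'$. Therefore

$$\Psi+\ln Z_{00}-\ln Z_{+0}-\ln Z_{0+}$$

is nonincreasing in $\tau$. It is nonpositive at $\tau=0$, because $\Omega$ decouples there and $\Psi\le\ln Z_{++}$.

At $\tau=1$ the minimiser is $f=-b$. Jensen's inequality and (2.20) give $\Psi(1)\ge\ln Z_{++}-C\lambda$. Letting the large cube fill the lattice, we obtain $\ln Q(r,kr)\le C/\sqrt n$. We now fix $n$ so that $Q(r,kr)\le3/2$.

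*Step 4: opposite boundaries.* Let $X_1$ and $X_2$ be the conditional probabilities of $B_r^+$ and of $S^-_{k^2r}$ given the spins on $S_{kr}$, each divided by its mean. By FKG and spin reversal, $X_1\le Q(r,kr)$ and $X_2\le Q(kr,k^2r)$. Both are thus at most $3/2$.

Expanding $\langle(\frac32-X_1)(\frac32-X_2)\rangle\ge0$ gives $\langle X_1X_2\rangle\ge3/4$. The corresponding average with $S^+_{k^2r}$ is at most $3/2$. By the Markov property,

$$\frac{P(B_r^+\cap S^-_{k^2r})}{P(B_r^+\cap S^+_{k^2r})}\ge\frac12.$$

In the random-cluster representation [11], this ratio is the probability that no open path crosses the annulus when its two boundaries are wired together.

Consider a slab of $R\le L$ layers between two pinned planes. Let $Z_{\rm same}$ and $Z_{\rm opp}$ be its partition functions when the planes have equal and opposite signs. Then $Z_{\rm opp}/Z_{\rm same}$ is the wired probability that no open path joins the planes.

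Cover the middle layer by at most $CL^2/R^2$ cubes of radius $r=\lfloor R/4k^2\rfloor$. A path joining the planes must cross the annulus around one of these cubes. Comparison of boundary conditions and FKG give

$$\ln(Z_{\rm same}/Z_{\rm opp})\le CL^2/R^2. \tag{2.21}$$

For bounded $R$ this is immediate, since reversing one plane changes the energy by at most $CL^2$.

*Step 5: the slit.* For $w,b\ge0$, let $\mathcal D=\ln Z[w+b]-\ln Z[w-b]$. This equals $V\Delta(t)$ when $b\equiv t$. By (2.8) and FKG,

$$0\le\partial\mathcal D/\partial b_x\le2m_x[w],\qquad 0\le\partial\mathcal D/\partial w_x\le2.$$

First remove $b$ from the layers $d\le2R$. By (2.18), this lowers $\mathcal D$ by at most $CtL^2R\sqrt{g(R)}$. If there are no other layers, $\mathcal D$ is now zero.

Otherwise, remove $w$ from the layers $d>R$. By (2.4), this lowers $\mathcal D$ by at most $CL^2/R^2$. Then raise $w$ to infinity on $d\le R$, and $b$ to infinity on $d>2R$. This can only increase $\mathcal D$, and it leaves twice the left side of (2.21). Since $R^{-2}=R\sqrt{g(R)}\,H(R)$, Eq. (2.19) follows. ∎

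### F. Proof of the Theorem

From (2.3) and (2.5),

$$\kappa\le Cs^{-3},\qquad \kappa\theta\le\frac C{s^2D}=C\,H(D)\Big(\frac{s_0}s\Big)^2. \tag{2.22}$$

For $s\le D$ the reverse inequalities hold with smaller constants, and $\theta\ge s/2D$. For $s\ge D$ we have $\theta\ge1$.

*Part (a).* For $h\le H(D)$, (2.17) gives $\bar v(h)\le C\sqrt{g(D)}$. Moreover,

$$s^{-3}\sqrt{g(D)}=H(D)\,g(D)^{1/4}(s_0/s)^3.$$

Hence $\kappa[\theta+\bar v(h)]\le CH(D)/K^2$ throughout $0\le h\le H(D)$. For large $K$, the root of (2.10) lies in this interval and satisfies $h_1\le CH(D)/K^2$. By (2.15)–(2.17),

$$v_x(h_1)\le C\big(K^{-1/3}+K^{-1/2}\big)\sqrt{g(D)}.$$

For large $K$ this is at most $u_x/4$, by (2.18). Part (i) of the Proposition then gives $\psi_x\ge u_x/2$.

Also, $\theta\ge\min\{1,Kg(D)^{1/4}/2\}\ge\bar u$. Part (ii) gives $\psi_x\le u_x$.

*Part (b).* Here $s\le D/K$, so $V\kappa\theta^2\ge cD/s\ge64$ for large $K$. It remains to check the condition on $\Delta$.

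By (2.13), (2.15) and (2.17), there is a constant $C_2$ such that $\bar v(H(R))\ge c\sqrt{g(R)}$ whenever $R\le D/C_2$. For such $R$,

$$\kappa\,\bar v(H(R))\ge\frac{R^3g(R)}{C_3s^3}\,H(R), \tag{2.23}$$

with a constant $C_3\ge1$.

Choose $R$ to be the least positive integer with $R^3g(R)\ge C_3s^3$. It exists by (2.15). We have $R\ge s$, and minimality gives $R^3g(R)\le8C_3s^3$. Therefore

$$R\sqrt{g(R)}=\big[R^3g(R)\big]^{1/3}g(R)^{1/6}\le Cs^{5/6}.$$

If $R\le D/C_2$, then (2.23) implies $h_1\ge H(R)$. The Lemma then gives $\Delta(t)\le Cs^{5/6}t/D$ for $t\ge h_1/32$.

If $R>D/C_2$, then $D\sqrt{g(D)}\le CR\sqrt{g(R)}$ by (2.15). The same bound now follows from $\Delta(t)\le2\bar ut$ and (2.18).

Since $\theta\ge s/2D$ and $s\ge K$, in both cases $\Delta(t)\le\theta t/2$ once $K$ is large. Part (iii) of the Proposition therefore applies. We have $h_1\ge\kappa\theta\ge cH(D)(s_0/s)^2$, so (2.16)–(2.18) yield

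$$\psi_x\le C\sqrt{g(d)}-c\,(s_0/s)^{1/3}\sqrt{g(D)}.$$

The first term is at most $C\sqrt{g(D)}$ when $d\ge D/4$, and also after averaging over the slit. Since $s_0/s\ge K$, the second term dominates for large $K$. ∎

## III. DISCUSSION AND CONCLUSIONS

The threshold has a simple interpretation. The walls remove part of the tail attraction, and the uniform density approximation spreads this loss over the whole pore. The result is a bulk field of order $1/(s^2D)$ that favours the dilute fluid.

The critical slit tolerates a bulk field only up to order $H(D)$. Indeed, (2.7) and (2.16)–(2.18) show that, for large $D$, a uniform field $-h$ depletes the uncorrected slit when $h\ge CH(D)$ and does not when $h\le cH(D)$. This is the field scale of Fisher and Nakanishi [5], about $D^{-2.48}$. Equating the two fields gives $s_0$.

At a fixed cutoff the error decays only as $1/D$, so it eventually exceeds the tolerance. The correction also adds attraction, which places the reservoir slightly below its own critical temperature. In the widest pores, part (b) is thus best viewed as the selection of the dilute phase.

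The correction can also reproduce the change of sign reported in the experiments. Fix a temperature at which $J=\beta\epsilon/4<1/6$. The mean field bound $v_x(h)\le h/(1-6J)$ gives $h_1\le C/(s^2D)$ for large $s$, whereas $\bar u\ge c/D$. By part (i) of the Proposition, the adsorption is then positive. For a sufficiently wide pore with the same walls and cutoff, it is negative at the critical temperature.

Our results suggest three ways of avoiding the artifact:

1. Let the cutoff grow with the pore. In the model of the Theorem, a sufficiently large multiple of $D^{3/4}$ always works. A convergence test at one width does not carry over to a larger width.
2. Replace the correction by the same linear term, $-2a\rho_bN$, in both geometries, where $\rho_b$ is the reservoir density. This only redefines $\mu$, so $\psi_x=u_x\ge0$ on the critical isochore for every cutoff.
3. Retain the correction, but raise the chemical potential of the pore by $a-a_D$ on the critical isochore. This sets $\theta=0$ in (2.2) and excludes depletion, although it overestimates the adsorption.

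Some limitations remain. The Proposition allows any attractive explicit interaction, including a truncated $r^{-6}$ tail. The Theorem is restricted to nearest neighbours because (2.12)–(2.14), which come from recent preprints, concern that model. Universality suggests the same threshold exponent for the Lennard-Jones fluid, but this is not proved here. We have not evaluated $K$, so we do not predict the numerical cutoff found in Ref. [3].

In summary, for the critical lattice gas the cutoff needed to remove spurious depletion from a slit of width $D$ is $D\,g(D)^{1/4}$, up to constant factors. Any fixed large cutoff only postpones the artifact to wider pores.
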